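# Tight Complexity Bounds for the Stable Model Semantics of DatalogMTL

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complexity of DatalogMTL with negation under the stable model semantics. Over the integer timeline, stable model existence was known to be PSpace-hard and in ExpSpace in data complexity. We show that it is PSpace-complete in data complexity and ExpSpace-complete in combined complexity, for arbitrary programs and datasets. Over the rational timeline, where the problem was known to be undecidable, we show that it is $\Sigma^1_2$-complete. We also prove that it becomes decidable under four syntactic restrictions, and that dropping any one of them restores undecidability.

## 1 Introduction

DatalogMTL (Brandt et al. 2018) is a rule language that adds the operators of metric temporal logic to Datalog. Wałęga, Tena Cucala, Cuenca Grau and Kostylev (2023) equipped it with unrestricted negation under the stable model semantics. In their language, DatalogMTL$^\neg$, the rule

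$$\mathit{Trusted}(x)\leftarrow \boxminus_{[1,30]}\mathit{Trusted}(x)\wedge \mathsf{not}\,\Diamond^+_{[0,7]}\mathit{Incident}(x)$$

keeps a device trusted if it has been trusted for thirty days and has no incident in the coming week. The rule also shows why stability is hard to check. If a device is trusted at all times and has no incidents, then every fact is supported by the rule, although none can be derived from scratch.

Wałęga et al. (2023) proved that stable model existence over the integers is in ExpSpace in data complexity. They obtained PSpace-completeness for forward-propagating programs with bounded datasets, and undecidability over the rationals. They left three theoretical questions open: the exact data complexity over the integers, the combined complexity, and the existence of decidable fragments over the rationals. We answer all three.

| Timeline | Setting | Previously known | This paper |
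|---|---|---|---|
| $\mathbb Z$ | data complexity | PSpace-hard, in ExpSpace | PSpace-complete |
| $\mathbb Z$ | combined complexity | ExpSpace-hard | ExpSpace-complete |
| $\mathbb Z$ | propositional programs, data complexity | NC$^1$-hard | NC$^1$-complete |
| $\mathbb Q$ | all programs | undecidable | $\Sigma^1_2$-complete |
| $\mathbb Q$ | fragment of Section 6 | open | decidable |

After some preparation in Sections 2 and 3, we prove our main result, Theorem 4.6, in Section 4. The earlier upper bound complements an automaton that searches for a smaller model, which costs an exponential. We instead guess a reason for every true fact and check that these reasons are well-founded, using summaries of polynomial size. The resulting bounds coincide with those for programs without negation.

Sections 5 and 6 concern the rationals. We prove decidability when the program is forward-propagating, has no punctual intervals and derives nothing from the empty dataset (in a syntactic sense), and the dataset is bounded on the left. Without the first or the second restriction the problem is $\Sigma^1_2$-complete, even for a fixed propositional program. Without the third or the fourth it is undecidable.

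## 2 Preliminaries

We follow the definitions of Wałęga et al. (2023).

### 2.1 Metric Atoms and Programs

The timeline $\mathbb T$ is $\mathbb Z$ or $\mathbb Q$. Intervals are non-empty and have endpoints in $\mathbb T\cup\{\pm\infty\}$, and numbers are written in binary. *Metric atoms* are built from $\top$, $\bot$ and function-free relational atoms using $\Diamond^-_\varrho,\Diamond^+_\varrho,\boxminus_\varrho,\boxplus_\varrho,\mathcal S_\varrho,\mathcal U_\varrho$, where $\varrho$ is a non-negative interval. A subscript $n$ abbreviates $[n,n]$.

An *interpretation* is a set of *facts* $\alpha@t$, with $\alpha$ a ground relational atom and $t\in\mathbb T$. At time $t$:

- $\boxminus_\varrho M$ holds if $M$ holds at every $t'$ with $t-t'\in\varrho$;
- $M_1\,\mathcal S_\varrho\,M_2$ holds if $M_2$ holds at some $t'$ with $t-t'\in\varrho$, and $M_1$ holds throughout $(t',t)$;
- $\Diamond^-_\varrho M$ means $\top\,\mathcal S_\varrho\,M$.

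The operators $\boxplus$, $\mathcal U$ and $\Diamond^+$ are their mirror images.

A *dataset* $\mathcal D$ is a finite set of expressions $\alpha@\varrho$, and we identify it with the set of facts that it covers. We write $\mathcal D(t)$ for the set of atoms it gives at $t$. The least and greatest numbers it mentions are $t^{\min}$ and $t^{\max}$ (both $0$ if there are none).

A *program* is a finite set of rules

$$M\leftarrow M_1\wedge\dots\wedge M_k\wedge\mathsf{not}\,M_{k+1}\wedge\dots\wedge\mathsf{not}\,M_m,$$

where the $M_i$ are metric atoms and $M$ is a relational atom, $\top$ or $\bot$ preceded by zero or more boxes. Rules are *safe*: each head variable occurs in a positive body atom, outside the left operands of $\mathcal S$ and $\mathcal U$. We discard rules whose head ends in $\top$. Rules whose head ends in $\bot$ are *constraints*, and we may take their head to be $\bot$. A program is

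- *forward-propagating* if no body mentions $\Diamond^+$, $\boxplus$ or $\mathcal U$ and no head mentions $\boxminus$;
- *non-punctual* if none of its intervals is a single point;
- *anchored* if every rule has a positive body atom in which $\top$ does not occur.

### 2.2 Stable Models

Fix a program $\Pi$ and a dataset $\mathcal D$. A ground rule *fires* at $t$ in $(H,T)$ if, at $t$, its positive atoms hold in $H$ and its negated atoms fail in $T$. A pair $H\subseteq T$ is an *HT-model* if $\mathcal D\subseteq H$ and, for $X\in\{H,T\}$, the head of a ground rule holds in $X$ wherever the rule fires in $(X,T)$. An interpretation $T$ is a *stable model* if $(T,T)$ is an HT-model and no $(H,T)$ with $H\subsetneq T$ is one. *Stable model existence* asks whether $\Pi$ and $\mathcal D$ have a stable model. In data complexity, $\Pi$ is fixed.

Let $\Gamma_T(H)$ consist of $\mathcal D$ and all facts required by the heads of the ground rules, other than constraints, that fire in $(H,T)$. Metric atoms are monotone, and hence so is $\Gamma_T$. It follows that

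$$T\text{ is stable}\iff T=\operatorname{lfp}\Gamma_T\text{ and no constraint fires in }(T,T).\tag{1}$$

The *stage* of a fact in $\operatorname{lfp}\Gamma_T$ is the ordinal at which it first appears when $\Gamma_T$ is iterated from $\emptyset$.

## 3 Splitting and Flattening Programs

The results in this section hold over both timelines. The first is a version of the splitting theorem of Lifschitz and Turner (1994).

**Lemma 3.1.** *Partition the facts into layers $F_0,F_1,\dots$ so that $\Gamma_T(H)\cap F_i$ depends only on the facts of $H$ and $T$ in $F_0\cup\dots\cup F_i$. Write $T_{<i}$ for the part of $T$ in the layers before $F_i$. Then $T=\operatorname{lfp}\Gamma_T$ if and only if each $T\cap F_i$ is the least fixpoint of $X\mapsto\Gamma_T(T_{<i}\cup X)\cap F_i$.*

*Proof.* Let $J=\operatorname{lfp}\Gamma_T$. Then $J\cap F_i$ is a fixpoint of $X\mapsto\Gamma_T(J_{<i}\cup X)\cap F_i$. It is the least one, since substituting a smaller fixpoint for it in $J$ would give a smaller set closed under $\Gamma_T$. The claim follows by induction on $i$. ∎

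Let $\Delta$ be a negation-free program whose heads are fresh propositions, one of them $p$. We say that $\Delta$ *defines* a ground metric atom $M$ if, for every interpretation $I$ without fresh facts, the least extension of $I$ closed under $\Delta$ has $p$ exactly where $I$ satisfies $M$.

**Lemma 3.2.** *Each of the following operations on a ground program preserves its stable models, up to a unique extension to the fresh propositions.*

(a) *Replace a rule $\Box^1_{\varrho_1}\cdots\Box^n_{\varrho_n}\alpha\leftarrow B$ by $p\leftarrow B$ and $\alpha\leftarrow\Diamond^1_{\varrho_1}\cdots\Diamond^n_{\varrho_n}p$, where $p$ is fresh and $\Diamond^i$ has the direction opposite to $\Box^i$.*

(b) *Replace an occurrence of $M$ in a body by $p$, and add a program $\Delta$ that defines $M$.*

*Proof.* Let $\Gamma'$ be the operator of the new program. For $H,T$ without fresh facts, let $e_T(H)$ be the least extension of $H$ closed under the rules with fresh heads, with negation evaluated in $T$. These rules negate no fresh proposition. Put $T^+=e_T(T)$. By construction, the remaining rules yield in $(e_T(H),T^+)$ the same facts and constraint violations as the original program does in $(H,T)$.

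If $T'$ has old part $T$, then by minimality $\operatorname{lfp}\Gamma'_{T'}$ has the form $e_T(H)$. So every stable model of the new program has the form $T^+$. Moreover, $e_T(H)$ is closed under $\Gamma'_{T^+}$ exactly when $H$ is closed under $\Gamma_T$. As $e_T$ is monotone, $\operatorname{lfp}\Gamma'_{T^+}=e_T(\operatorname{lfp}\Gamma_T)$. Now apply (1). ∎

A propositional program is *flat* if each rule either mentions only propositions (and possibly the head $\bot$), or has the form $p\leftarrow O$, where $O$ is one of $\boxminus_\varrho a$, $\boxplus_\varrho a$, $a\,\mathcal S_\varrho\,b$, $a\,\mathcal U_\varrho\,b$ for propositions $a,b$.

**Proposition 3.3.** *Let $\Pi$ and $\mathcal D$ mention $c$ constants, and let each rule have at most $v$ variables. In time polynomial in $|\Pi|(c+1)^v+|\mathcal D|$ one can compute a flat program with the same stable models over $\mathcal D$, up to a unique extension. The construction introduces no new intervals and preserves forward propagation.*

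*Proof.* By safety and induction on stages, $\operatorname{lfp}\Gamma_T$ mentions only constants of $\Pi$ and $\mathcal D$. In such interpretations all other constants behave alike. So it suffices to ground $\Pi$ with these constants and one more, if the vocabulary has one. Regard ground atoms as propositions, apply (a), and express diamonds by $\mathcal S$ and $\mathcal U$. Then apply (b) from the inside out, with $\Delta=\{p\leftarrow M\}$. For $\top$ use a rule with an empty body, and for $\bot$ use no rule. ∎

## 4 Tight Bounds over the Integer Timeline

Throughout this section $\mathbb T=\mathbb Z$. We first characterise stable models by a path condition on an infinite graph, and then show how to check this condition in small space.

### 4.1 Justifications

A *unit program* is a propositional program with rules of two kinds.

- A *local rule* has a proposition or $\bot$ as its head. Its body is a conjunction of literals of the forms $a$, $\boxminus_1a$, $\boxplus_1a$ and $\mathsf{not}\,a$.
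- A *box rule* is $g\leftarrow\boxminus_{[0,\infty)}a$, with *direction* $d=-1$, or $g\leftarrow\boxplus_{[0,\infty)}a$, with direction $d=1$. The *box proposition* $g$ occurs in no other head and not in the dataset.

**Lemma 4.1.** *A flat program whose numbers are at most $K$ can be transformed into a unit program with the same stable models, up to a unique extension, in time polynomial in its size and $K$.*

*Proof.* We apply Lemma 3.2(b) to each temporal body. Intervals can be written as $[l,u]$ or $[l,\infty)$ with $l,u\le K+1$. For a proposition $a$, put $a^{(0)}=a$ and use rules $a^{(i+1)}\leftarrow\boxminus_1a^{(i)}$ for $i\le K$, so that $a^{(i)}$ holds at $t$ exactly when $a$ holds at $t-i$. The past operators are defined as follows, and the future ones symmetrically.

- For $\boxminus_{[l,u]}a$, use $p\leftarrow a^{(l)}\wedge\dots\wedge a^{(u)}$.
- For $\boxminus_{[l,\infty)}a$, use $p\leftarrow\boxminus_{[0,\infty)}a^{(l)}$.
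- For $a\,\mathcal S_{[l,u]}\,b$, use $p\leftarrow b^{(j)}\wedge a^{(1)}\wedge\dots\wedge a^{(j-1)}$ for each $j\in[l,u]$.
- For $a\,\mathcal S_{[l,\infty)}\,b$, let $m=\max(l,1)$. Use $s\leftarrow b$ and $s\leftarrow a\wedge\boxminus_1s$, together with $p\leftarrow s^{(m)}\wedge a^{(1)}\wedge\dots\wedge a^{(m-1)}$. If $l=0$, add $p\leftarrow b$.

In the last case, $s$ holds at $t$ exactly when $b$ holds at some $t'\le t$ and $a$ holds throughout $(t',t]$. ∎

Now fix a unit program $\Pi$ and a dataset $\mathcal D$, and let $A$ be the set of their propositions.

**Definition 4.2.** A *tile* is a tuple $(X_{-1},X_0,X_1,\sigma)$ with $X_i\subseteq A$, where $\sigma$ assigns to each non-box $a\in X_0$ either a local rule with head $a$ or the symbol $\mathsf{data}$. We evaluate bodies of local rules in a tile by reading $X_{-1},X_0,X_1$ as the previous, current and next time points. The tile *fits* time $t$ if:

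1. every local rule with a true body has its head in $X_0$, and $\mathcal D(t)\subseteq X_0$;
2. each rule $\sigma(a)$ has a true body, and $\sigma(a)=\mathsf{data}$ only if $a\in\mathcal D(t)$;
3. for each box rule with head $g$, argument $a$ and direction $d$, we have $g\in X_0$ if and only if $a\in X_0$ and $g\in X_d$.

A tile $(X'_{-1},X'_0,X'_1,\sigma')$ *follows* it if $X'_{-1}=X_0$ and $X'_0=X_1$. A *justification* is a sequence $(\tau_t)_{t\in\mathbb Z}$ in which each $\tau_t$ fits $t$ and follows $\tau_{t-1}$. It *describes* the interpretation given by the sets $X_0$.

The *graph* of a justification has vertices $a@t$ for $a\in A$ and $t\in\mathbb Z$. Its edges are *heavy* or *light*, and those leaving column $t$ are determined by $\tau_t$:

- if $\sigma(a)$ is a rule, there are heavy edges from $a@t$ to the facts required by its positive body;
- if a box proposition $g$ is in $X_0$, there is a heavy edge from $g@t$ to its argument $a@t$ and a light edge to $g@(t+d)$;
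- if a box proposition $g$ is not in $X_0$ but its argument is, there is a heavy edge from $g@t$ to $g@(t+d)$.

The justification is *well-founded* if no path (with repetitions allowed) has infinitely many heavy edges.

**Lemma 4.3.** *An interpretation is a stable model of $\Pi$ and $\mathcal D$ if and only if some well-founded justification describes it.*

*Proof.* Let $T$ be stable. For each true non-box fact choose $\mathsf{data}$, or a rule that derives it from facts of smaller stage. A box proposition holds in $T$ exactly where the body of its rule does. Hence we obtain a justification.

Edges from true facts lead to true facts. Stages decrease along heavy edges. They do not increase along light ones, because any set of facts from which $g@t$ is derived also yields $g@(t+d)$. By Condition 3, edges from false facts lead to false facts. An infinite path from a false $g@t$ would show that the argument of $g$ holds at $t,t+d,t+2d,\dots$, making $g@t$ true. So the justification is well-founded.

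Conversely, let a well-founded justification describe $T$. By Condition 1, $T$ contains $\mathcal D$ and satisfies the local rules, including the constraints. If the body of a box rule held at $t$ with $g@t\notin T$, then Condition 3 would give an infinite heavy path from $g@t$. Thus $T$ is closed under $\Gamma_T$, and $J=\operatorname{lfp}\Gamma_T$ is contained in $T$.

We claim that from every fact in $T\setminus J$, a path containing a heavy edge leads to a fact in $T\setminus J$. For a non-box fact, $\sigma$ gives a rule, since $\mathcal D\subseteq J$. The negated atoms of this rule fail in $T$, so one of its positive body facts is missing from $J$. For a box fact $g@t$ with argument $a$, some $a@(t+id)$ with $i\ge0$ is missing from $J$. By Condition 3 this fact is in $T$, and it is reached by $i$ light edges and one heavy edge. Iterating the claim contradicts well-foundedness unless $T=J$. ∎

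Light edges keep the proposition fixed and move in one direction. Every cycle therefore contains a heavy edge, and the graph of a well-founded justification is acyclic.

### 4.2 Profiles

A non-empty word $w=\tau_1\cdots\tau_k$ of tiles determines a graph on the columns $0,\dots,k+1$, with edges leaving the columns $1,\dots,k$. The vertices in columns $1$ and $k$ are its left and right *entries*. Those in columns $0$ and $k+1$ are its left and right *exits*. We name entries and exits by their proposition and side.

**Definition 4.4.** The *profile* $[w]$ is $0$ if some tile of $w$ does not follow its predecessor or the graph of $w$ has a cycle. Otherwise it consists of $\tau_1$, $\tau_k$ and two bits for each entry and exit. These bits say whether there is a path from the entry to the exit, and whether there is one containing a heavy edge.

Profiles have size polynomial in $|\Pi|+|A|$. Consider an entry-to-exit path in the graph of $ww'$, or a cycle that meets both factors. Cutting it after each edge that crosses between the factors splits it into entry-to-exit paths of $w$ and $w'$. Conversely, such paths can be concatenated. Hence $[ww']$ is computable in polynomial time from $[w]$ and $[w']$, and profiles form a finite semigroup in which $0$ is absorbing.

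Suppose $[vv']\ne0$. An *$a$-passage* for $(v,v')$ is a path in the graph of $vv'$ that starts at the left entry $a$ of $v$, contains a heavy edge, and ends with an edge from $v$ into the left entry $a$ of $v'$. It may visit $v'$ on the way. By the same decomposition, its existence depends only on $[v]$ and $[v']$ and can be checked from them in polynomial time. We call $[v]$ *right-safe* if $(v,v)$ has no $a$-passage for any $a$, and define *left-safe* symmetrically.

**Lemma 4.5.** *A well-founded justification exists if and only if there are non-empty words $u,w,v$ of tiles such that:*

1. *the tiles of $u$ fit $t^{\min}-1$, those of $v$ fit $t^{\max}+1$, and those of $w$ fit the consecutive points of some finite interval containing $[t^{\min},t^{\max}]$;*
2. *$[uu]=[u]$, $[vv]=[v]$ and $[uwv]\neq0$;*
3. *$[u]$ is left-safe and $[v]$ is right-safe.*

*Proof.* Note that $\mathcal D(t)$ is constant for $t<t^{\min}$ and constant for $t>t^{\max}$.

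Take a well-founded justification. All its finite factors have non-zero profiles. Colour each pair $t^{\max}<i<j$ by $[\tau_i\cdots\tau_{j-1}]$. By Ramsey's theorem there are $i_1<i_2<\cdots$ all of whose pairs have the same colour $f$. Let $v_m=\tau_{i_m}\cdots\tau_{i_{m+1}-1}$ and $v=v_1$. Then $f\cdot f=[v_1v_2]=f$.

If $f$ were not right-safe, there would be a single $a$ such that every $(v_m,v_{m+1})$ has an $a$-passage. These passages concatenate to a path with infinitely many heavy edges, which is impossible. Choose $u$ symmetrically, and let $w$ be the factor between $u$ and $v$.

Conversely, consider $\cdots uuu\,w\,vvv\cdots$, with $w$ placed on its interval. Since $[u^mwv^m]=[uwv]\ne0$ for all $m\geq1$, this is a justification with an acyclic graph. Suppose that some path has infinitely many heavy edges. It repeats no vertex, so it visits each column finitely often. As edges change the column by at most one, the path tends to $+\infty$ or $-\infty$. By symmetry assume the former.

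For each sufficiently late copy of $v$, consider the last edge by which the path enters that copy from the left. Infinitely many of these edges lead to the same proposition $a$. Choose two of them, entering copies $m<m'$, with a heavy edge between them. The part of the path after the first, up to and including the second, stays within copies $m,\dots,m''$ for some $m''\ge m'$. It is thus an $a$-passage for $(v^{m'-m},v^{m''-m'+1})$. Both words have profile $[v]$, which contradicts right-safety. ∎

We can now prove our main result.

**Theorem 4.6.** *Over the integer timeline, stable model existence for DatalogMTL$^\neg$ is*

(i) *PSpace-complete in data complexity;*

(ii) *ExpSpace-complete in combined complexity;*

(iii) *NC$^1$-complete in data complexity for propositional programs.*

*Proof.* A negation-free program has a stable model over $\mathcal D$ exactly when it has a model (Wałęga et al. 2023, Section 3). For such programs, model existence over $\mathbb Z$ is hard for the stated class in each of the three settings (Brandt et al. 2018; Wałęga et al. 2020). This gives the lower bounds.

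For the upper bounds, compute a unit program $\Pi'$ using Proposition 3.3 and Lemma 4.1. Its size is polynomial in $|\mathcal D|$ for fixed $\Pi$, and at most exponential in $|\Pi|+|\mathcal D|$ in general. By Lemma 4.3, it remains to test the condition of Lemma 4.5.

We guess $u$, $w$ and $v$ one tile at a time. We check that each tile fits and keep only the profile of the current prefix. The word $w$ consists of any number of tiles fitting $t^{\min}-1$, then one tile for each $t\in[t^{\min},t^{\max}]$, then any number of tiles fitting $t^{\max}+1$. Its middle part requires only a binary counter. Conditions 2 and 3 of Lemma 4.5 are then checked on the three profiles. This uses nondeterministic space polynomial in $|\Pi'|+|\mathcal D|$, so (i) and (ii) follow from Savitch's theorem.

For (iii), we ignore the predicates of $\mathcal D$ that are not in $\Pi$, so that $\Pi'$ and the semigroup are fixed. The numbers in $\mathcal D$ cut $[t^{\min},t^{\max}]$ into linearly many points and gaps, on each of which $\mathcal D(t)$ is constant. Let $S$ be the set of profiles of single tiles fitting such a segment, and let $\ell$ be its number of points. The profiles of the words fitting the segment form the set $S^\ell$.

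The powers of $S$ are ultimately periodic, so $S^\ell$ is found by comparing $\ell$ with a constant and reducing it modulo a constant. Sorting, subtraction, these operations, and iterated multiplication in a fixed finite semigroup are all in NC$^1$. Finally, the answer is a fixed function of $\mathcal D(t^{\min}-1)$, $\mathcal D(t^{\max}+1)$ and the product of the sets $S^\ell$. ∎

By the reductions of Wałęga et al. (2023, Section 3), the same bounds hold for brave and cautious fact entailment.

## 5 Undecidability over the Rational Timeline

From now on $\mathbb T=\mathbb Q$. All reductions in this section use propositional programs and share one encoding of computations.

### 5.1 Encoding Sequences of Words

We identify a proposition with the set of points where it holds, and write $\mathcal S$ for $\mathcal S_{(0,\infty)}$. A *guard* $G$ will hold either on $[0,\infty)$ or on all of $\mathbb Q$. **Every rule below, except one that defines $G$, has $G$ as an implicit positive conjunct.**

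To *guess* $X$ means to add the rules $X\leftarrow\mathsf{not}\,\overline X$ and $\overline X\leftarrow\mathsf{not}\,X$. All other negation will be stratified. By Lemma 3.1, a stable model is obtained by choosing the guessed subsets of $G$ consistently with the dataset, computing the other propositions as successive least fixpoints, and checking the constraints.

Let $\Sigma$ be a finite alphabet and $\Lambda=(\Sigma\cup\{*\})\times\Sigma$. We call the components of a letter of $\Lambda$ *old* and *new*. Let $L\subseteq\Lambda^+$ be accepted by a deterministic automaton with initial state $q_0$ and transition function $\delta$. The program $\Pi_L$ guesses $E$ and $X_\lambda$ for $\lambda\in\Lambda$, and has the rules

$$
\begin{aligned}
&\bot\leftarrow E\wedge\Diamond^-_{(0,2)}E, &&\bot\leftarrow\mathsf{not}\,\Diamond^-_{[0,2)}E, &&Z\leftarrow\Diamond^-_{(0,1)}E,\\
&\bot\leftarrow X_\lambda\wedge\mathsf{not}\,Z, &&\bot\leftarrow X_\lambda\wedge X_\mu\ \ (\lambda\ne\mu), &&\mathit{Mark}\leftarrow X_\lambda,\\
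&\mathit{Old}_a\leftarrow X_{(a,b)}\ \ (a\neq*), &&\mathit{New}_b\leftarrow X_{(a,b)}, &&\mathit{Gap}\leftarrow\mathsf{not}\,\mathit{Mark}\wedge\mathsf{not}\,E,\\
&Q_{q_0}\leftarrow E, &&Q_{\delta(q,\lambda)}\leftarrow X_\lambda\wedge(\mathit{Gap}\;\mathcal S\;Q_q), &&\mathit{Acc}\leftarrow\mathit{Gap}\;\mathcal S\;Q_q\ \ (q\text{ final}),
\end{aligned}
$$

together with $\bot\leftarrow E\wedge\Diamond^-_{(0,\infty)}E\wedge\mathsf{not}\,\mathit{Acc}$. This program is forward-propagating and non-punctual.

We call $(2j,2j+1)$ *zone $j$*, and call $x$ the *phase* of its point $2j+x$. The points of $\mathit{Mark}$ are *marks*.

**Lemma 5.1.** *Suppose that $E$ holds at $0$. The constraints of $\Pi_L$ hold if and only if $E=G\cap2\mathbb Z$, all marks lie in zones and have a unique label $\lambda$, and each zone in $G$ has finitely many marks, whose labels spell a word of $L$.*

*Proof.* The first two constraints say that points of $E$ are at least $2$ apart and that $E$ meets $(t-2,t]$ for every $t\in G$. Hence $t\in E$ implies $t+2\in E$, and $E$ is unbounded below if $G=\mathbb Q$. So they hold exactly when $E=G\cap2\mathbb Z$, in which case $Z$ is the union of the zones in $G$.

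The propositions $Q_q$ form a least fixpoint. Thus $Q_q$ holds at a mark exactly when finitely many marks precede it in its zone and the automaton is in state $q$ after reading them and the mark itself. So $\mathit{Acc}$ holds at $2j+2$ exactly when zone $j$ spells a finite word of $L$. ∎

We write Turing machine configurations as words over $\Sigma$, with one letter per tape cell and the state recorded in the letter under the head. We allow a step to insert a cell next to the head. A step is *described* by the word over $\Lambda$ that lists the old and new content of each cell, with old content $*$ for an inserted cell. The descriptions of the steps of a machine form a regular language.

### 5.2 The Degree of Undecidability

We use the following normal form, which is obtained from the Kleene–Brouwer ordering (see Rogers 1967, Chapter 16). For each $\Sigma^1_2$ set $U\subseteq\mathbb N$, there are linear orders $\prec_{e,f}$ on $\mathbb N$, for $e\in\mathbb N$ and $f\in2^{\mathbb N}$, that are decidable uniformly from $e$ and the oracle $f$, such that $e\in U$ if and only if some $\prec_{e,f}$ is a well-order.

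**Theorem 5.2.** *Over the rational timeline, stable model existence is $\Sigma^1_2$-complete. Hardness holds over bounded datasets for a fixed anchored propositional program, which can be chosen to be either forward-propagating or non-punctual.*

*Proof.* For flat programs, being an HT-model is a uniformly arithmetical property of two subsets of a countable set. The problem asks for a $T$ such that all $H$ satisfy an arithmetical condition, so it is in $\Sigma^1_2$.

For hardness, fix a $\Sigma^1_2$-complete set $U$. Consider a nondeterministic machine with input $e$ whose tape consists of a list followed by a work area. The work area grows only at its right end. In round $n=0,1,\dots$ the machine guesses and stores another bit of $f$. It then computes the number $k$ of those $m<n$ with $m\prec_{e,f}n$, guessing further bits as needed. Finally, it inserts a cell into the list after the first $k$ list cells.

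Every round terminates, and every $f$ arises in an infinite run. The list cells created in this run are ordered like $\prec_{e,f}$, and the remaining cells are well-ordered. Hence $e\in U$ if and only if there is an infinite run whose cells are well-ordered.

Let $L$ contain the descriptions of steps and all non-empty words whose old components are all $*$. For the initial configuration $a_1\cdots a_n$, the dataset contains $\mathit{Start}@0$, $E@0$ and $X_{(*,a_i)}@\frac{i}{n+1}$ for $1\le i\le n$. It also makes every $\overline{X_\lambda}$ true on the rest of $(0,1)$. We extend $\Pi_L$ by guessing $W$ and adding

$$G\leftarrow\Diamond^-_{[0,\infty)}\mathit{Start},\qquad \bot\leftarrow\mathit{Mark}\wedge\mathsf{not}\,W,\qquad W'\leftarrow W\wedge\Diamond^-_{[2,\infty)}\mathit{Start}.$$

We will enforce that $W$ is well-ordered and that, for all $a\in\Sigma$,

$$\mathit{New}_a+2\subseteq\mathit{Old}_a,\qquad\mathit{Old}_a-2\subseteq\mathit{New}_a,\qquad W'-2\subseteq W.\tag{2}$$

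Suppose that these conditions hold. By the first two inclusions, the zones describe an infinite run in which each cell keeps its phase. By the third, all these phases lie in $W$. So the cells are well-ordered and $e\in U$.

Conversely, take an infinite run with well-ordered cells. Give the initial cells their prescribed phases, and give each inserted cell the midpoint of its gap. Let $P$ be the set of these phases, and put $W=P+2\mathbb N$. Then $W$ is well-ordered and (2) holds. Moreover, the sets $\mathit{New}_a$, $\mathit{Old}_a$ and $W'$ are well-ordered, being subsets of $W$.

It remains to express the conditions by rules. For the first we use

$$\mathit{Ok}\leftarrow\mathsf{not}\,W,\qquad\mathit{Ok}\leftarrow\mathit{Ok}\;\mathcal S_{[0,\infty)}\,\mathit{Start},\qquad\bot\leftarrow\mathsf{not}\,\mathit{Ok}.$$

If $\mathit{Ok}$ holds throughout $G$, then its stages increase strictly along $W\setminus\{0\}$, so $W$ is well-ordered. The converse follows by induction along $W$.

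An inclusion $X+2\subseteq Y$ is expressed by $\bot\leftarrow\boxminus_2X\wedge\mathsf{not}\,Y$, and $X-2\subseteq Y$ by $\bot\leftarrow X\wedge\mathsf{not}\,\boxminus_2Y$. This gives the forward-propagating program.

For the non-punctual program, we express $X+2\subseteq Y$ with fresh propositions as follows:

$$
\begin{aligned}
&\mathit{Done}\leftarrow\mathsf{not}\,X,\qquad \mathit{Reach}\leftarrow X\wedge(\mathit{Done}\;\mathcal S_{[0,\infty)}\,\mathit{Start}),\\
&\mathit{Ack}\leftarrow Y\wedge\Diamond^-_{(0,2]}\mathit{Reach},\qquad \mathit{Done}\leftarrow\Diamond^+_{[2,\infty)}\mathit{Ack},\qquad\bot\leftarrow\mathsf{not}\,\mathit{Done}.
\end{aligned}
$$

In all our uses, $X\subseteq(0,\infty)$. Consider the first derivation of $\mathit{Done}$ at $x\in X$. It uses $\mathit{Ack}$ at some $y\ge x+2$, which uses $\mathit{Reach}$ at some $x'\ge y-2\ge x$. If $x'>x$, then $\mathit{Reach}@x'$ already requires $\mathit{Done}@x$, which is impossible. Thus $x'=x$ and $y=x+2\in Y$.

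Conversely, if $X$ is well-ordered and $X+2\subseteq Y$, then induction along $X$ derives $\mathit{Done}$ throughout $G$. Exchanging the two diamonds, with their intervals, handles $X-2\subseteq Y$ by the same argument. Both programs are anchored and independent of $e$. ∎

### 5.3 Programs Active in the Infinite Past

We next impose forward propagation and non-punctuality together, but let $G$ hold everywhere. We will force the zones to be copied correctly at all sufficiently early times, which is enough for undecidability.

**Theorem 5.3.** *Over the rational timeline, stable model existence is undecidable for propositional programs that are both forward-propagating and non-punctual. This holds over the dataset $\{E@0\}$, and for anchored programs over the dataset $\{E@0,\ G@(-\infty,\infty)\}$.*

*Proof.* We obtain $G=\mathbb Q$ either from a rule with an empty body or from the dataset. Take a deterministic machine with a one-way infinite tape. Write its configurations on finite tapes between end markers $\vdash$ and $\dashv$, which occur nowhere else and never change. Let $L$ describe the steps that stay within the tape, without insertions, and the *restarts*. A restart replaces a halting configuration by the blank initial configuration of the same length. We extend $\Pi_L$ so that a stable model exists exactly when the machine halts on the blank tape.

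Seen from a point of phase $x$ in zone $j$, the points of $Z$ at a past distance in $(2,3]$, $[2,3]$, $[1,2]$ or $[1,2)$ are the points of zone $j-1$ with phase ${<}\,x$, ${\le}\,x$, ${\ge}\,x$ or ${>}\,x$, respectively. Thus the constraints

$$\bot\leftarrow\mathit{Old}_\dashv\wedge\mathsf{not}\,\Diamond^-_{[2,3]}\mathit{Old}_\dashv,\qquad\bot\leftarrow\mathit{Old}_\dashv\wedge\mathsf{not}\,\Diamond^-_{[1,2]}\mathit{Old}_\dashv$$

give the last mark the same phase in all zones. We force restarts arbitrarily far in the past by $\bot\leftarrow\mathsf{not}\,\Diamond^-_{(0,\infty)}\mathit{Halt}$, where $\mathit{Halt}\leftarrow\mathit{Old}_a$ for each letter $a$ that records the halting state. We also guess $N^-$ and $N^+$ and add

$$\bot\leftarrow N^\pm\wedge\mathsf{not}\,Z,\qquad\bot\leftarrow\mathit{Mark}\wedge(\overline{N^-}\;\mathcal S\;G),\qquad\bot\leftarrow\overline{N^+}\;\mathcal S\;\mathit{Mark}.$$

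These say that $N^\pm\subseteq Z$, and that $N^-$ accumulates at every mark from the left and $N^+$ from the right.

We consider two kinds of *walks* through the zones, both going into the past. A *left walk* repeatedly moves to a point of $N^-$ with smaller phase in the preceding zone. A *right walk* has two moves from a point in zone $j$.

- A *wait* goes to a point of $N^+$ with greater phase in zone $j-1$.
- A *test* takes the second mark $m$ strictly to the left of the point in zone $j$. It goes to a mark of zone $j-1$ that either has greater phase than $m$, or has the same phase and a new letter different from the old letter of $m$. It continues to a mark of zone $j-2$ and then to a point of $N^+$ in zone $j-3$, increasing the phase each time.

We forbid infinite walks as follows. Write $\langle\varrho,Y\rangle F$ for $\boxminus_\varrho K$, where $K$ is fresh and has the rules $K\leftarrow\mathsf{not}\,Y$ and $K\leftarrow F$. Write $\mathsf{prev}\,F$ for $\mathit{Gap}\;\mathcal S\;K$, where $K$ is fresh and has the rules $K\leftarrow E$ and $K\leftarrow\mathit{Mark}\wedge F$. At a point of a zone, $\mathsf{prev}\,F$ says that $F$ holds at the preceding mark of that zone, if there is one. Add $\mathit{Not}_a\leftarrow\mathit{New}_b$ for $b\ne a$, and

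$$
\begin{aligned}
&F\leftarrow Z\wedge\langle(2,3],N^-\rangle F, &&\bot\leftarrow Z\wedge\mathsf{not}\,F,\\
&F_0\leftarrow Z\wedge\langle[1,2),N^+\rangle F_0\wedge\mathsf{prev}\,F_1, &&\bot\leftarrow Z\wedge\mathsf{not}\,F_0,\\
&F_2\leftarrow\mathit{Old}_a\wedge\langle[1,2),\mathit{Mark}\rangle F_3\wedge\langle[1,2],\mathit{Not}_a\rangle F_3, &&F_1\leftarrow\mathsf{prev}\,F_2,\\
&F_3\leftarrow\langle[1,2),\mathit{Mark}\rangle F_4, &&F_4\leftarrow\langle[1,2),N^+\rangle F_0.
\end{aligned}
$$

Here $F$ represents the positions of left walks, $F_0$ those of right walks, and $F_1,\dots,F_4$ the intermediate positions of a test. A position is derived exactly when all its successors are. So the least fixpoint contains exactly the positions with no infinite continuation, and the two constraints say that all walks are finite.

*Suppose that the machine halts.* Repeat its computation, followed by a restart, through all zones, using fixed phases for the marks. In zone $j$, let $N^-$ and $N^+$ consist of the open intervals of length $\varepsilon_j$ immediately to the left and right of the marks. Choose $\varepsilon_j$ smaller than all gaps in the zone, with $\varepsilon_j\to0$ as $j\to-\infty$.

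An infinite left walk would eventually stay in one gap and move away from the mark at its right end. This contradicts $\varepsilon_j\to0$. In a right walk, the number of marks to the left of the current point within its zone never decreases, and each test increases it. So an infinite right walk would eventually only wait, which is impossible for the symmetric reason. Hence there is a stable model.

*Suppose that there is a stable model.* We first show:

> $(\dagger)$ One cannot choose a mark in each of the zones $j,j-1,j-2,\dots$ so that the phases never increase and decrease infinitely often.

Otherwise, consider each maximal block of zones in which the chosen phase is $y$, and let $y'<y$ be the next phase. The block is finite and $N^-$ accumulates at $y$ from the left in each of its zones. Working backwards from the end of the block, we can choose points of $N^-$ with phases in $(y',y)$ that decrease along the block. Together these form an infinite left walk.

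Number the marks of each zone from the right, starting with $0$. Call $i$ *settled* if, in all sufficiently early zones $j$, mark $i$ exists, has a fixed phase $p_i$, and its old letter is the new letter of mark $i$ in zone $j-1$. Then $0$ is settled. If $i$ is settled, mark $i$ carries $\vdash$ either in all sufficiently early zones or in none of them. We show that in the latter case $i+1$ is settled.

Let $y_j$ be the phase of mark $i+1$ in zone $j$. Call $j$ *bad* if $y_{j-1}>y_j$, or if $y_{j-1}=y_j$ and the letters disagree. Suppose there are arbitrarily early bad zones. Choose sufficiently early ones $j_1>j_2>\cdots$, at least $3$ apart.

From a point just to the right of mark $i$ in zone $j_k$, a test can visit mark $i+1$ in zone $j_k-1$ and then mark $i$ in zone $j_k-2$. Since $N^+$ accumulates at $p_i$ from the right, we can finish the test and then wait, so as to arrive just to the right of mark $i$ in zone $j_{k+1}$. As before, the finitely many points are chosen backwards. This yields an infinite right walk, a contradiction.

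So no sufficiently early zone is bad. By $(\dagger)$, $y_j$ is eventually constant, and hence $i+1$ is settled.

If every $i$ were settled, the phases $p_0>p_1>\cdots$ would contradict $(\dagger)$. So some settled mark carries $\vdash$. Thus in all sufficiently early zones, the old configuration equals the new configuration of the preceding zone. Between two consecutive restarts in this region lies a halting computation from the blank tape. ∎

## 6 Decidability over the Rational Timeline

We now combine all the restrictions considered above. By Theorems 5.2 and 5.3, none of the four hypotheses of the next theorem can be omitted.

**Theorem 6.1.** *Over the rational timeline, stable model existence is decidable for forward-propagating, non-punctual, anchored programs and datasets that are bounded on the left.*

*Proof.* Ground the program. By shifting and rescaling, assume that all numbers are integers and that $\mathcal D$ has no facts at negative times. An anchored forward-propagating rule needs a fact at or before the current time, and derives nothing in the past. Hence no stable model has facts at negative times, and the empty interpretation is stable over the empty dataset.

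Flatten the program, and let $T_\emptyset$ be the corresponding extension of the empty interpretation. Each proposition has a constant, computable value in $T_\emptyset$. Fresh propositions depend only on the present and past, so every stable model over $\mathcal D$ agrees with $T_\emptyset$ at negative times.

Apply Lemma 3.1 with the negative times as the first layer and the *cells* $[j,j+1)$, for $j\in\mathbb N$, as the others. The first layer of $T_\emptyset$ satisfies its fixpoint condition and the constraints. So we must decide whether it can be extended, cell by cell, subject to these conditions. We identify each cell with $C=[0,1)\cap\mathbb Q$.

*Summarising the past.* Each temporal body is an expression $\varphi\,\mathcal S_\varrho\,\psi$ or the negation of one, with $\varphi,\psi$ Boolean conditions on propositions, because $\boxminus_\varrho a$ is the negation of $\top\,\mathcal S_\varrho\,\neg a$. For such an expression and an interpretation $T$, let

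$$Y_j=\{t'<j:\psi\text{ holds at }t'\text{ and }\varphi\text{ holds throughout }(t',j)\},$$
$$R_{j,k}=\{x\in C: j+k+x\in Y_j+\varrho\}.$$

Let $K$ bound the numbers in the program. Then $R_{j,k}=R_{j,K}$ for $k\ge K$. The *summary* $s_j$ is the tuple of the sets $R_{j,0},\dots,R_{j,K}$ for all the expressions. It has three properties.

First, take any interpretation that agrees with $T$ before $j$. The expression holds at $j+x$ exactly when it has a witness in $[j,j+x]$, or when $x\in R_{j,0}$ and $\varphi$ holds throughout $[j,j+x)$. For $x,y\in C$ and an integer $k$, whether $k+x-y\in\varrho$ depends only on $k$ and the order of $x$ and $y$. So truth in the cell is first-order definable in $(C,<)$ from $s_j$ and the contents of the cell.

Second, $s_{j+1}$ is definable from the same data. The set $R_{j+1,k}$ includes $R_{j,k+1}$ if $\varphi$ holds throughout the cell. Its other elements are those $x$ for which $k+1+x-y\in\varrho$ for some $y\in C$ with $j+y\in Y_{j+1}$.

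Third, by non-punctuality $Y_j+\varrho$ is a union of intervals of length at least $1$. Hence each $R_{j,k}$ is the union of an initial and a final segment of $C$.

Let $d_j$ record what $\mathcal D$ gives at $j$ and on $(j,j+1)$. This sequence is eventually constant. By the first two properties, we can write a monadic second-order formula $\theta_d(s,s')$ over $(C,<)$ which says that some contents of a cell satisfy the constraints and the least fixpoint condition for summary $s$ and data $d$, and produce summary $s'$. The summary $s_0$ is computable from $T_\emptyset$, and each of its sets is $\emptyset$ or $C$. A stable model exists if and only if there are $s_1,s_2,\dots$ with $\theta_{d_j}(s_j,s_{j+1})$ for all $j$.

*Reducing to finitely many types.* Colour the points of $C$ by their membership in the sets of a summary. By the third property, the number of maximal convex monochromatic pieces is bounded in terms of the program. The *type* of the summary lists, for each piece in order, its colour, whether it is a singleton, and whether it has a least and a greatest element. There are finitely many types, and each is first-order definable.

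By Cantor's theorem on countable dense orders, two summaries of the same type are related by an automorphism of $(C,<)$. Automorphisms preserve $\theta_d$, so a transition from one summary can be matched from any other of the same type. It therefore suffices to find an infinite sequence of types, starting with that of $s_0$, in which the $j$th pair is realised by $\theta_{d_j}$.

The monadic second-order theory of $(\mathbb Q,<)$, and hence of $(C,<)$, is decidable (Rabin 1969). So the realised pairs can be computed. Since $d_j$ is eventually constant, the problem reduces to reachability of a cycle in a finite graph. ∎

## 7 Related Work

The closest work is that of Wałęga et al. (2023), from which we take the language and the representation of configurations by points in consecutive intervals. Characterisation (1) is implicit in their construction of least HT-models, and Pollaci (2026) develops it within approximation fixpoint theory. The lower bounds in Theorem 4.6 are inherited from negation-free DatalogMTL (Brandt et al. 2018; Wałęga et al. 2020).

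Satisfiability in temporal equilibrium logic, which allows disjunction, is ExpSpace-complete (Bozzelli and Pearce 2015). Several authors have exploited restrictions on rule heads. Eiter and Šimkus (2009) study programs with function symbols and bidirectional dependencies, including the non-disjunctive case. Eiter and Soldà (2025) encode tight non-disjunctive temporal programs into LTL. Šimkus (2026) proves PSpace-completeness for a definitional fragment of temporal equilibrium logic over finite traces. Theorem 4.6 requires no tightness and covers a timeline that is infinite in both directions, with recursion through unbounded boxes and data with binary timestamps.

The tools in Section 4 come from automata theory. Justifications are similar to the strategies that Vardi (1998) uses for two-way alternating automata. Profiles combine the crossing tables of Shepherdson (1959) with the Ramsey argument of Büchi (1962), which Sistla, Vardi and Wolper (1987) used to obtain polynomial space bounds.

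For logic programs with function symbols, stable model existence is $\Sigma^1_1$-complete (Marek, Nerode and Remmel 1994). DatalogMTL$^\neg$ over $\mathbb Q$ lies one level higher because recursion through dense intervals can test well-foundedness. Excluding punctual intervals makes metric temporal logic decidable (Alur, Feder and Henzinger 1996), and our Section 5 shows that this alone does not suffice for stable models. The proof of Theorem 5.3 is related in spirit to the reduction of Abdulla et al. (2008), in which a faulty simulation eventually becomes exact. The types in Theorem 6.1 play the role of the regions of Alur and Dill (1994).

## 8 Conclusion and Future Work

Over the integers, stable negation does not increase the data or combined complexity of DatalogMTL. Over the rationals, it raises the complexity to $\Sigma^1_2$, and we have identified a decidable fragment none of whose restrictions can be dropped.

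Two finer questions remain. We have not determined the complexity of the fragment in Theorem 6.1. For the classes in Theorem 5.3, we have proved undecidability only when the program is part of the input, and we do not know their exact degree.

## References

- Abdulla, P. A., Deneux, J., Ouaknine, J., Quaas, K., and Worrell, J. 2008. Universality analysis for one-clock timed automata. *Fundamenta Informaticae* 89.
- Alur, R. and Dill, D. 1994. A theory of timed automata. *Theoretical Computer Science* 126.
- Alur, R., Feder, T., and Henzinger, T. 1996. The benefits of relaxing punctuality. *Journal of the ACM* 43.
- Bozzelli, L. and Pearce, D. 2015. On the complexity of temporal equilibrium logic. In *LICS*.
- Brandt, S., Kalaycı, E. G., Ryzhikov, V., Xiao, G., and Zakharyaschev, M. 2018. Querying log data with metric temporal logic. *JAIR* 62.
- Büchi, J. R. 1962. On a decision method in restricted second order arithmetic. In *Logic, Methodology and Philosophy of Science*.
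- Eiter, T. and Šimkus, M. 2009. Bidirectional answer set programs with function symbols. In *IJCAI*.
- Eiter, T. and Soldà, D. 2025. On temporal ASP with eager unfoldable operators. In *IJCAI*.
- Lifschitz, V. and Turner, H. 1994. Splitting a logic program. In *ICLP*.
- Marek, V. W., Nerode, A., and Remmel, J. B. 1994. The stable models of a predicate logic program. *Journal of Logic Programming* 21.
- Pollaci, S. 2026. Fixpoint semantics for DatalogMTL with negation. arXiv:2601.03841.
- Rabin, M. O. 1969. Decidability of second-order theories and automata on infinite trees. *Transactions of the AMS* 141.
- Rogers, H. 1967. *Theory of Recursive Functions and Effective Computability*. McGraw-Hill.
- Shepherdson, J. C. 1959. The reduction of two-way automata to one-way automata. *IBM Journal of Research and Development* 3.
- Šimkus, M. 2026. A definitional fragment of temporal equilibrium logic: from temporal programs to compact automata. *CEUR Workshop Proceedings* 4239.
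- Sistla, A. P., Vardi, M. Y., and Wolper, P. 1987. The complementation problem for Büchi automata with applications to temporal logic. *Theoretical Computer Science* 49.
- Vardi, M. Y. 1998. Reasoning about the past with two-way automata. In *ICALP*.
- Wałęga, P. A., Cuenca Grau, B., Kaminski, M., and Kostylev, E. V. 2020. DatalogMTL over the integer timeline. In *KR*.
- Wałęga, P. A., Tena Cucala, D. J., Cuenca Grau, B., and Kostylev, E. V. 2023. The stable model semantics of Datalog with metric temporal operators. *Theory and Practice of Logic Programming*. arXiv:2306.07625.
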